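\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\id}{\mathbf 1}
\newcommand{\Ent}{\mathop{\rm Ent}\nolimits}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\title[The empirical flow without compactness conditions]{Large deviations of the empirical flow without compactness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the empirical measure and the empirical flow of every irreducible non-explosive continuous time Markov chain on a countable state space satisfy a full large deviation principle in the topology of pointwise convergence. The rate function is the usual explicit one plus a linear term in the mass lost at infinity. We then give necessary and sufficient conditions for the principle to hold on probability measures, with the product, the bounded weak* or the strong $L^1$ topology on flows. Under the Donsker--Varadhan condition we also obtain the joint large deviations with the total number of jumps, and we show that these can fail without it.
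\end{abstract}

\maketitle

\section{Introduction}

The theory of Donsker and Varadhan \cite{DV} describes the large deviations of the empirical measure of a Markov process, that is, of the fraction of time spent in each state. For a continuous time Markov chain the rate function is given by a variational formula. It becomes explicit if one also records the empirical flow, the number of jumps per unit of time along each edge. The resulting large deviation principle (LDP) is said to be at level 2.5.

On a countable state space a weak LDP at this level is due to de La Fortelle \cite{dlF}. The full LDP was proved by Bertini, Faggionato and Gabrielli \cite{BFG}, with the bounded weak* topology on flows. They assume either a reinforced Donsker--Varadhan condition, or a logarithmic Sobolev inequality together with an exponential moment of the exit rate and local finiteness of the graph. Under the plain Donsker--Varadhan condition they obtain a LDP in the product topology, whose rate function is not identified at finite but non-summable flows. Sufficient conditions for the strong $L^1$ topology were found in \cite{BFG2} and weakened by Jia, Jiang and Wu \cite{JJW}. All these hypotheses force the exit rates to diverge at infinity. They exclude, for instance, every infinite chain with bounded rates.

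Without such hypotheses the empirical measure satisfies in general only a weak LDP on the space of probability measures; see \cite{BJV,BD} for counterexamples and \cite{Da} for a recent account. A natural remedy is to let mass escape to infinity. Fatras \cite{Fa} has carried this out for the empirical measure of discrete time nearest neighbour walks on $\bb Z$ whose transition probabilities have limits in $(0,1)$ at $\pm\infty$. For countable Markov shifts and their suspensions, level 2 upper bounds and level 1 principles that account for escape of mass appear in \cite{IRV,IJV}. Linear terms in the rate function caused by long waiting times are known for renewal processes \cite{LMZ,MZ,Z}.

In this paper we remove the compactness conditions altogether. Our main result, Theorem~\ref{t:main}, is a full LDP for the empirical measure and flow of any irreducible non-explosive chain, recurrent or transient, on any graph. The chain enters the rate function through its jump rates and through one constant $\lambda_\infty$, the cost per unit of time of staying near infinity. A second constant $\theta_\infty$ is the cost of one jump made near infinity. When $\lambda_\infty=+\infty$, it governs the joint LDP with the total number of jumps (Theorem~\ref{t:act}). That observable is not continuous in the topology of \cite{BFG}.

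The two constants decide in which of the classical topologies a LDP holds (Theorem~\ref{t:iff}). In particular, the reinforced Donsker--Varadhan condition is necessary for the conclusion of the main theorem of \cite{BFG}. The logarithmic Sobolev hypothesis of that theorem turns out to imply this condition, with no need of local finiteness. For the empirical measure alone, criteria of this kind in terms of hitting times and of the essential spectral radius are due to Wu \cite{W1,W2}; see also \cite{IR}.

The upper bound uses the exponential supermartingales of \cite{BFG}, with Lyapunov functions that penalize only the part of an excursion far from a given finite set. For the lower bound, the cycle decomposition of \cite{BFG} is not enough, since flows of finite cost need not be summable. We show instead that every such flow is generated by recurrent chains, and we approximate their excursions. The use of regeneration in this context goes back at least to Ney and Nummelin \cite{NN}.

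We finally mention the limits of these results. The chain always starts from a point, and explosive chains are not considered. Appendix~\ref{s:app} shows that irreducibility cannot be dropped. It also shows that no LDP for the total number of jumps holds in the generality of Theorem~\ref{t:main}.

\section{Notation and results}

Let $V$ be a countable set and let $r(y,z)\ge0$, $y\ne z$, be the jump rates of a continuous time Markov chain $X_t$ on $V$. Throughout the paper we assume:
\begin{itemize}
\item[(A1)] $r(y):=\sum_z r(y,z)\in(0,+\infty)$ for every $y\in V$;
\item[(A2)] the chain does not explode;
\item[(A3)] the chain is irreducible.
\end{itemize}
Unlike in \cite{BFG}, no invariant probability is required. We write $\bb P_x$, $\bb E_x$ for the law and the expectation of the chain started at $x$, and $Lu(y):=\sum_z r(y,z)[u(z)-u(y)]$. The set of edges is $E:=\{(y,z):r(y,z)>0\}$. We fix non-empty finite sets $V_n\nearrow V$ and put $E_n:=E\cap(V_n\times V_n)$. Relative entropy is denoted by $\Ent$, and $0\cdot\infty:=0$.

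\subsection{Empirical measure and empirical flow}
For $T>0$ set
\[
\mu_T(y):=\frac1T\int_0^T\id(X_t=y)\,dt,\qquad
Q_T(y,z):=\frac1T\,\#\{t\le T: X_{t-}=y,\ X_t=z\}.
\]
We regard non-negative functions on $V$ or $E$ as measures. For a flow $Q\in[0,+\infty]^E$ we write $\|Q\|:=Q(E)$, so that $T\|Q_T\|$ is the total number of jumps. The outgoing and incoming fluxes are $Q^+(y):=\sum_zQ(y,z)$ and $Q^-(y):=\sum_zQ(z,y)$.

Let $\mc P(V)$ and $\mc P_\le(V)$ be the sets of probability and sub-probability measures on $V$, with the topology of pointwise convergence. On $\mc P(V)$ this is the weak topology. With the product topology,
\[
\mc X:=\mc P_\le(V)\times[0,+\infty]^E
\]
is compact and metrizable. On $L^1_+(E):=\{Q:\|Q\|<+\infty\}$ we also consider the strong topology of the $L^1$ norm and the bounded weak* topology. In the latter, a set is closed if its intersection with every ball $\{\|Q\|\le\ell\}$ is closed under pointwise convergence.

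Let $\Phi(q,p):=q\log(q/p)-q+p$, with $\Phi(0,p):=p$, $\Phi(q,0):=+\infty$ for $q>0$, and $\Phi(+\infty,p):=+\infty$. For a finite measure $\mu$ on $V$ and $Q\in[0,+\infty]^E$ define
\[
\Sigma(\mu,Q):=\sum_{(y,z)\in E}\Phi\big(Q(y,z),\mu(y)r(y,z)\big),\qquad
I(\mu,Q):=\begin{cases}\Sigma(\mu,Q)&\text{if }Q^+=Q^-,\\+\infty&\text{otherwise.}\end{cases}
\]
On $\mc P(V)\times L^1_+(E)$, $I$ is the rate function of \cite{BFG}. We have
\begin{equation}\label{Phi}
\Phi(q,p)=\sup_{s\in\bb R}\{qs-p(e^s-1)\},\qquad\text{hence}\qquad q\le\Phi(q,p)+(e-1)p .
\end{equation}
Thus $\Sigma$ is convex and positively homogeneous, hence subadditive, and $Q^+$ is finite whenever $\Sigma(\mu,Q)$ is.

\subsection{Exponents at infinity and compactness conditions}
For a non-empty finite $K\subset V$ let $H_K:=\inf\{t\ge0:X_t\in K\}$, and let $N_K$ be the number of jumps up to time $H_K$. Given $\lambda,\theta\ge0$, we call $K$ \emph{$(\lambda,\theta)$-admissible} if
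\begin{equation}\label{adm}
\sum_z r(y,z)\,\bb E_z\big[e^{\lambda H_K+\theta N_K}\big]<+\infty\qquad\text{for every }y\in V .
\end{equation}
Every $K$ is $(0,0)$-admissible. Admissibility is preserved by enlarging $K$ and by decreasing $\lambda$ or $\theta$. We define
\begin{align*}
\lambda_\infty&:=\sup\{\lambda\ge0:\text{some $K$ is $(\lambda,0)$-admissible}\},\\
\theta_\infty&:=\sup\{\theta\ge0:\text{some $K$ is $(0,\theta)$-admissible}\}.
\end{align*}
Both belong to $[0,+\infty]$, and $\theta_\infty$ depends only on the jump chain. If $\lambda_\infty>0$, some finite set is hit almost surely from every point, so the chain is recurrent.

For comparison we recall Condition 2.2 of \cite{BFG}, where $\sigma>0$. The case $\sigma=0$ is the Donsker--Varadhan condition.

\begin{condition}[$C(\sigma)$]
There are functions $u_n\colon V\to(0,+\infty)$ with $\inf_{n,y}u_n(y)>0$ and, for each $y$, $\sup_nu_n(y)<+\infty$ and $\sum_zr(y,z)u_n(z)<+\infty$. The functions $-Lu_n/u_n$ converge pointwise to some $v\colon V\to\bb R$. The sets $\{v\le\ell\}$ are finite, and $v\ge\sigma r-C$ for some $C>0$.
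\end{condition}

The chain satisfies a \emph{logarithmic Sobolev inequality} if it has an invariant probability $\pi$ and, for some $c_{\rm LS}<+\infty$ and all $\mu\in\mc P(V)$,
\begin{equation}\label{ls}
\Ent(\mu|\pi)\le c_{\rm LS}\,D_\pi\big(\sqrt{\mu/\pi}\big),\qquad
D_\pi(f):=\frac12\sum_{(y,z)\in E}\pi(y)r(y,z)[f(z)-f(y)]^2 .
\end{equation}

\subsection{LDP without compactness conditions}
By a LDP we always mean a full one, with speed $T$ and a lower semicontinuous rate function.

\begin{theorem}\label{t:main}
Assume (A1)--(A3) and fix $x\in V$. Under $\bb P_x$ the pair $(\mu_T,Q_T)$ satisfies a LDP on $\mc X$ with the good and convex rate function
\[
\mc I(\mu,Q):=I(\mu,Q)+\lambda_\infty\,\big(1-\mu(V)\big).
\]
That is, for every closed $\mc C\subset\mc X$ and every open $\mc A\subset\mc X$,
\begin{align*}
\varlimsup_{T\to\infty}\frac1T\log\bb P_x\big((\mu_T,Q_T)\in\mc C\big)&\le-\inf_{\mc C}\mc I,\\
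\varliminf_{T\to\infty}\frac1T\log\bb P_x\big((\mu_T,Q_T)\in\mc A\big)&\ge-\inf_{\mc A}\mc I .
\end{align*}
\end{theorem}

By contraction, $\mu_T$ satisfies a LDP on $\mc P_\le(V)$ with rate function $\inf_Q\mc I(\cdot,Q)$.

\subsection{LDP with the total number of jumps}
For $a\in[0,+\infty]$ let
\[
\mc J(\mu,Q,a):=\begin{cases}
I(\mu,Q)+\theta_\infty\,(a-\|Q\|)&\text{if }\|Q\|\le a<+\infty,\\
I(\mu,Q)&\text{if }a=+\infty\text{ and }\theta_\infty=0,\\
+\infty&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{t:act}
Assume (A1)--(A3) and $\lambda_\infty=+\infty$, and fix $x\in V$. Under $\bb P_x$ the triple $(\mu_T,Q_T,\|Q_T\|)$ satisfies a LDP on $\mc P(V)\times[0,+\infty]^E\times[0,+\infty]$ with good rate function $\mc J$.
\end{theorem}

\subsection{LDP in the classical topologies}

\begin{theorem}\label{t:iff}
Assume (A1)--(A3) and fix $x\in V$. Under $\bb P_x$ the pair $(\mu_T,Q_T)$ satisfies a LDP with some rate function, good or not,
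\begin{itemize}
\item[(i)] on $\mc P(V)\times[0,+\infty]^E$ if and only if $\lambda_\infty=+\infty$;
\item[(ii)] on $\mc P(V)\times L^1_+(E)$, with the bounded weak* topology on flows, if and only if $\lambda_\infty=+\infty$ and $\theta_\infty>0$;
\item[(iii)] on $\mc P(V)\times L^1_+(E)$, with the strong topology on flows, if and only if $\lambda_\infty=\theta_\infty=+\infty$.
\end{itemize}
In each case the LDP then holds with the good rate function $I$.
\end{theorem}

\begin{proposition}\label{p:cond}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] $\lambda_\infty=+\infty$ if and only if $C(0)$ holds.
\item[(ii)] The following are equivalent: {\rm(a)} $\lambda_\infty=+\infty$ and $\theta_\infty>0$; {\rm(b)} the sets $\{r\le\ell\}$ are finite and $\theta_\infty>0$; {\rm(c)} $C(\sigma)$ holds for some $\sigma>0$.
\item[(iii)] The inequality \eqref{ls} implies $\lambda_\infty=+\infty$. If moreover $\langle\pi,e^{\sigma r}\rangle<+\infty$ for some $\sigma>0$, then $\theta_\infty>0$.
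\end{itemize}
\end{proposition}

\begin{remark}
By the proposition, the ``if'' part of Theorem~\ref{t:iff}(ii) is \cite[Thm.~2.7]{BFG}, and it covers both hypotheses of that theorem. The ``if'' part of (iii) is close to the strong LDP of \cite{JJW}. The ``if'' part of (i) is \cite[Thm.~2.10]{BFG}, except that the rate function is now identified on $[0,+\infty)^E\setminus L^1_+(E)$ as well. It can be finite there, see Section~\ref{s:BD}.
\end{remark}

\subsection{Outline}
Section~\ref{s:exp} contains the exponential estimates and Section~\ref{s:flows} the analysis of flows with finite cost. Theorems~\ref{t:main} and~\ref{t:act} are proved in Section~\ref{s:proof}, Theorem~\ref{t:iff} and Proposition~\ref{p:cond} in Section~\ref{s:iff}. Section~\ref{s:BD} treats birth and death processes.

\section{Exponential estimates}\label{s:exp}

\subsection{Exponential supermartingales}
Let $F\colon E\to\bb R$ be such that $r^F(y):=\sum_zr(y,z)e^{F(y,z)}$ is finite for all $y$. Then
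\[
\bb M^F_t:=\exp\big\{t\langle Q_t,F\rangle-t\langle\mu_t,r^F-r\rangle\big\}
\]
is a positive supermartingale starting from $1$ \cite[Lemma~3.1, Remark~3.2]{BFG}. This uses only (A1) and (A2): $\bb M^F_t$ is the density, with respect to $\bb P_x$, of the chain with rates $re^F$ on the event that it has not exploded by time $t$.

Let $B$ be a set of edges leaving one vertex, and $r(B):=\sum_{(y,z)\in B}r(y,z)$. The choice $F=b\id_B$ gives, for $b,\delta>0$,
\begin{equation}\label{poi}
\bb P_x\big(Q_T(B)\ge\delta\big)\le\exp\big\{-T[b\delta-(e^b-1)r(B)]\big\}.
\end{equation}

For $F$ with finite support set $\Sigma_F(\mu,Q):=\langle Q,F\rangle-\langle\mu,r^F-r\rangle$. It depends on finitely many coordinates. By \eqref{Phi}, if $Q$ has finite coordinates then
\begin{equation}\label{dual}
\Sigma(\mu,Q)=\sup_F\Sigma_F(\mu,Q).
\end{equation}

Let $\tau$ be a stopping time and let $\nu$ be a probability on the paths stopped at $\tau$, with $\tau<+\infty$ $\nu$-a.s. We denote by $\mu[\nu]$ and $Q[\nu]$ the $\nu$-expectations of $\tau\mu_\tau$ and $\tau Q_\tau$, that is, the mean occupation times and the mean numbers of jumps.

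\begin{lemma}\label{l:ent}
If $\mu[\nu]$ and $Q[\nu]$ are summable, then $\Sigma(\mu[\nu],Q[\nu])\le\Ent(\nu|\bb P_y)$ for every $y$, the entropy being computed on the paths stopped at $\tau$.
\end{lemma}

\begin{proof}
For $F$ with finite support, the entropy inequality gives
\[
\Sigma_F(\mu[\nu],Q[\nu])=\bb E_\nu\log\bb M^F_\tau\le\Ent(\nu|\bb P_y)+\log\bb E_y\big[\bb M^F_\tau;\tau<+\infty\big].
\]
The last term is non-positive by optional stopping. Now use \eqref{dual}.
\end{proof}

\subsection{Lyapunov functions localized at infinity}

\begin{lemma}\label{l:lyap}
Let $K$ be $(\lambda,\theta)$-admissible and $\epsilon>0$. There are $n$ with $V_n\supset K$ and $u\colon V\to[1,+\infty)$ with $u=1$ on $K$ such that the function
\[
G(y,z):=\theta\id_{E_n^c}(y,z)+\log\frac{u(z)}{u(y)}
\]
satisfies $r^G-r\le\epsilon-\lambda\id_{V_n^c}$ on $V$.
\end{lemma}

\begin{proof}
For $V_n\supset K$ let $N_{K,n}$ be the number of jumps along edges of $E_n^c$ up to time $H_K$, and set
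\[
u_n(y):=\bb E_y\exp\Big\{\lambda\int_0^{H_K}\id_{V_n^c}(X_t)\,dt+\theta N_{K,n}\Big\}.
\]
Then $u_n=1$ on $K$ and $1\le u_n(y)\le\bb E_y[e^{\lambda H_K+\theta N_K}]$. The last quantity is finite by \eqref{adm}, since every vertex has an incoming edge. Unless $\lambda=\theta=0$, a case in which $u_n\equiv1$, it follows that $H_K<+\infty$ a.s. By dominated convergence, $u_n\to1$ pointwise.

Let $G_n$ be the function $G$ built from $n$ and $u_n$. For $y\notin K$, conditioning on the first jump gives
\[
\big[r(y)-\lambda\id_{V_n^c}(y)\big]u_n(y)=\sum_zr(y,z)\,e^{\theta\id_{E_n^c}(y,z)}u_n(z),
\]
that is, $r^{G_n}(y)-r(y)=-\lambda\id_{V_n^c}(y)$. For $y\in K$,
\[
r^{G_n}(y)-r(y)=\sum_zr(y,z)\big[e^{\theta\id_{E_n^c}(y,z)}u_n(z)-1\big],
\]
which tends to $0$ by \eqref{adm} and dominated convergence. Since $K$ is finite, any large $n$ will do.
\end{proof}

\begin{proposition}\label{p:exp}
Suppose that some set is $(\lambda,\theta)$-admissible. For every $F$ with finite support and every $\epsilon>0$ there is $n$ such that
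\[
\sup_{T>0}\ \bb E_x\exp\Big\{T\big[\Sigma_F(\mu_T,Q_T)+\lambda\mu_T(V_n^c)+\theta Q_T(E_n^c)-\epsilon\big]\Big\}<+\infty .
\]
\end{proposition}

\begin{proof}
Choose an admissible $K$ so large that $F$ is supported in $K\times K$, and take $n,u,G$ from Lemma~\ref{l:lyap}. As $G$ vanishes on $K\times K$, we have $r^{F+G}-r=(r^F-r)+(r^G-r)$. Therefore
\[
\log\bb M_T^{F+G}=T\Sigma_F(\mu_T,Q_T)+\theta TQ_T(E_n^c)+\log\frac{u(X_T)}{u(x)}-T\langle\mu_T,r^G-r\rangle .
\]
Since $u\ge1$ and $\bb E_x\bb M_T^{F+G}\le1$, the expectation in the statement is at most $u(x)$.
\end{proof}

\section{Structure of flows with finite cost}\label{s:flows}

Let $\mc S$ be the set of pairs $(\mu,Q)$ of finitely supported finite measures with $I(\mu,Q)<+\infty$. No normalization is imposed on $\mu$, so $\mc S$ is a convex cone. To a finite path $\gamma=(y_0,\dots,y_k)$ in the graph we associate
\[
\mu[\gamma]:=\sum_{i<k}\delta_{y_i},\qquad Q[\gamma]:=\sum_{i<k}\delta_{(y_i,y_{i+1})}.
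\]
Then $\Sigma(\mu[\gamma],Q[\gamma])<+\infty$ and $Q[\gamma]^+-Q[\gamma]^-=\delta_{y_0}-\delta_{y_k}$.

\subsection{Recurrence and approximation}
The next result says that, at finite cost, no flux is exchanged with infinity.

\begin{proposition}\label{p:struct}
Let $(\mu,Q)\in\mc X$ satisfy $\Sigma(\mu,Q)<+\infty$ and $Q^-\le Q^+$. Then $Q^-=Q^+$. Moreover, there are $(\mu^n,Q^n)\in\mc S$ converging pointwise to $(\mu,Q)$ such that
\[
\mu^n(V)=\mu(V),\qquad\|Q^n\|\to\|Q\|,\qquad\varlimsup_n\Sigma(\mu^n,Q^n)\le\Sigma(\mu,Q).
\]
\end{proposition}

\begin{proof}
Put $q:=Q^+$, which is finite, and $W:=\{q>0\}$. If $Q(y,z)>0$, then $\mu(y)>0$ because $\Sigma(\mu,Q)<+\infty$, and $z\in W$ because $Q^-\le Q^+$. Hence $\tilde r(y,z):=Q(y,z)/\mu(y)$ are the rates of a chain on $W$. Its exit rates are $\tilde r(y)=q(y)/\mu(y)\in(0,+\infty)$, and its jump chain has transition matrix $\tilde p(y,z):=Q(y,z)/q(y)$. The hypothesis $Q^-\le Q^+$ reads $q\tilde p\le q$.

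\smallskip\noindent\emph{Step 1: every $o\in W$ is recurrent for $\tilde p$.}
Consider the sequence $(Y_0,\zeta_0,Y_1,\zeta_1,\dots)$ of visited states and holding times, with $Y_0=o$. We stop it at $Y_N$, where $N:=\inf\{k\ge1:Y_k=o\}\le+\infty$. Let $\tilde{\mathsf P}$ and $\mathsf P$ be its laws for the rates $\tilde r$ and $r$. Set
\[
\tau:=\sum_{k<N}\zeta_k,\qquad g(y):=\tilde{\mathsf E}\,\#\{k<N:Y_k=y\}.
\]
Let $g_m(y)$ count only the indices $k\le m$. Then $g_0=\delta_o$, $g_m(o)=1$, and $g_{m+1}(z)=(g_m\tilde p)(z)$ for $z\ne o$. By induction $g_m\le q/q(o)$, hence $g\le q/q(o)$. It follows that
\begin{equation}\label{time}
\tilde{\mathsf E}\,\tau=\sum_{y\in W}g(y)\frac{\mu(y)}{q(y)}\le\frac{\mu(V)}{q(o)}<+\infty .
\end{equation}

One step from $y$ consists of an exponential holding time and an independent jump. The relative entropy between its two laws is
\[
h(y)=\frac1{\tilde r(y)}\sum_z\Phi\big(\tilde r(y,z),r(y,z)\big)=\frac1{q(y)}\sum_z\Phi\big(Q(y,z),\mu(y)r(y,z)\big).
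\]
We apply the chain rule for the entropy to the first $m\wedge N$ steps and let $m\to\infty$. This gives
\begin{equation}\label{entr}
\Ent(\tilde{\mathsf P}|\mathsf P)=\sum_{y\in W}g(y)h(y)\le\frac{\Sigma(\mu,Q)}{q(o)}<+\infty ,
\end{equation}
and in particular $\tilde{\mathsf P}\ll\mathsf P$. By (A2) the event $\{N=+\infty,\ \tau<+\infty\}$ is $\mathsf P$-null, hence $\tilde{\mathsf P}$-null. Together with \eqref{time} this yields $\tilde{\mathsf P}(N<+\infty)=1$.

\smallskip\noindent\emph{Step 2: $Q^-=Q^+$.}
By Step 1, $W$ is a union of closed recurrent classes of $\tilde p$. Let $C$ be one of them and $o\in C$. The measure $g$ is supported in $C$ and invariant \cite[Thm.~1.7.5]{N}. On $C$ the measure $d:=q/q(o)-g$ is non-negative, satisfies $d\tilde p\le d$ and vanishes at $o$. Since $o$ can be reached from every point of $C$, it vanishes identically. Thus $q=q(o)g$ is invariant on $C$, which means $Q^-=Q^+$ on $C$. Outside $W$ both fluxes are zero.

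\smallskip\noindent\emph{Step 3: approximation of one class.}
For $B\subset V$ let $\mu_B$ be the restriction of $\mu$ to $B$, and $Q_B$ the restriction of $Q$ to the edges starting in $B$. For $C$ and $o$ as in Step 2, the identity $g=q/q(o)$ on $C$ and \eqref{entr} give
\[
q(o)\big(\mu[\tilde{\mathsf P}],Q[\tilde{\mathsf P}]\big)=(\mu_C,Q_C),\qquad
q(o)\Ent(\tilde{\mathsf P}|\mathsf P)=\Sigma(\mu_C,Q_C).
\]
Let $A_m$ be the event that $Y_0,\dots,Y_N\in V_m$, so that $\tilde{\mathsf P}(A_m)\uparrow1$. For large $m$ put $\nu_m:=\tilde{\mathsf P}(\cdot|A_m)$. The pairs
\[
q(o)\tilde{\mathsf P}(A_m)\big(\mu[\nu_m],Q[\nu_m]\big)
\]
increase to $(\mu_C,Q_C)$. They have finite support, and their fluxes balance because the paths are closed. Let $f:=d\tilde{\mathsf P}/d\mathsf P$. By Lemma~\ref{l:ent}, applied with the return time to $o$, their cost $\Sigma$ is at most
\[
q(o)\tilde{\mathsf P}(A_m)\Ent(\nu_m|\mathsf P)=q(o)\Big\{\tilde{\mathsf E}[\log f;A_m]-\tilde{\mathsf P}(A_m)\log\tilde{\mathsf P}(A_m)\Big\}.
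\]
As $\log f\in L^1(\tilde{\mathsf P})$, this is finite and converges to $\Sigma(\mu_C,Q_C)$. In particular these pairs belong to $\mc S$.

\smallskip\noindent\emph{Step 4: conclusion.}
Partition $V$ into blocks $B_1,B_2,\dots$, namely the classes and the single points outside $W$. Then $\Sigma(\mu,Q)=\sum_j\Sigma(\mu_{B_j},Q_{B_j})$. For a single point, $(\mu_B,Q_B)=(\mu(y)\delta_y,0)$ is already in $\mc S$.

Add up the pairs of the first $n$ blocks, replacing that of each class by an approximation from Step 3 with $m\ge n$ and an excess cost at most $n^{-2}$. We obtain elements of $\mc S$ that are dominated by $(\mu,Q)$, converge to it pointwise, and cost at most $\Sigma(\mu,Q)+1/n$. By Fatou's lemma their masses converge to $\mu(V)$ and $\|Q\|$. Finally, put the missing mass of $\mu$ at a fixed vertex; the cost of this tends to $0$.
\end{proof}

\subsection{Pairs escaping to infinity}

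\begin{lemma}\label{l:esc}
Suppose that the chain is recurrent.
\begin{itemize}
\item[(i)] If $\lambda_\infty<+\infty$, there are $(\hat\mu^k,\hat Q^k)\in\mc S$ converging pointwise to $(0,0)$ with $\hat\mu^k(V)=1$ and $\varlimsup_k\Sigma(\hat\mu^k,\hat Q^k)\le\lambda_\infty$.
\item[(ii)] If $\lambda_\infty=+\infty$ and $\theta_\infty<+\infty$, there are $(\hat\mu^k,\hat Q^k)\in\mc S$ converging pointwise to $(0,0)$ with $\|\hat Q^k\|=1$, $\hat\mu^k(V)\to0$ and $\varlimsup_k\Sigma(\hat\mu^k,\hat Q^k)\le\theta_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $k\ge1$ and a finite $K\supset V_k$. In case (ii) take $K$ to be $(k,0)$-admissible. Let $\zeta$ be the first jump time and $\tau:=\inf\{s\ge\zeta:X_s\in K\}$, which is a.s.\ finite by recurrence. In case (i) set $\kappa:=\lambda_\infty$ and $Z:=\tau-\zeta$. In case (ii) set $\kappa:=\theta_\infty$ and let $Z$ be the number of jumps in $(\zeta,\tau]$.

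By the definition of $\kappa$ there is $y$ with $\bb E_ye^{(\kappa+1/k)Z}=+\infty$. Since $Z$ is a.s.\ finite, there are infinitely many integers $t$ such that
\[
\bb P_y(t\le Z<t+1)>e^{-(\kappa+2/k)t}.
\]
For such a $t$, choose $n$ so large that the same inequality holds for the event
\[
A:=\{t\le Z<t+1,\ X_s\in V_n\text{ for all }s\le\tau\}.
\]
Let $\nu:=\bb P_y(\cdot|A)$, so that $\Ent(\nu|\bb P_y)\le(\kappa+2/k)t$. The measures $\mu[\nu]$ and $Q[\nu]$ have finite support. They are finite, because the time and the number of jumps needed to leave the finite set $V_n\setminus K$ have finite mean.

The event $A$ is independent of $\zeta$, and the path is outside $K$ during $[\zeta,\tau)$. Hence $\mu[\nu](K)\le1/r(y)$ and $Q[\nu](E_k)\le1$. Also, $Q[\nu]^+-Q[\nu]^-=\delta_y-\nu(X_\tau\in\cdot)$. For each $w\in K$ fix a path $\gamma_w$ from $w$ to $y$, independent of $t$, and set
\[
(\mu,Q):=(\mu[\nu],Q[\nu])+\sum_{w\in K}\nu(X_\tau=w)\,(\mu[\gamma_w],Q[\gamma_w]).
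\]
Then $Q^+=Q^-$. Write $O(1)$ for quantities that remain bounded as $t\to\infty$ with $k$ fixed. By Lemma~\ref{l:ent} and subadditivity, $(\mu,Q)\in\mc S$ and
\[
\Sigma(\mu,Q)\le(\kappa+2/k)t+O(1),\qquad\mu(V_k)+Q(E_k)=O(1).
\]

In case (i), $\mu(V)=t+O(1)$. We divide $(\mu,Q)$ by $\mu(V)$ and take $t$ large depending on $k$.

In case (ii), $\|Q\|=t+O(1)$. By the entropy inequality and the choice of $K$,
\[
k\,\bb E_\nu(\tau-\zeta)\le\Ent(\nu|\bb P_y)+\log\bb E_ye^{k(\tau-\zeta)}\le(\kappa+2/k)t+O(1),
\]
so $\mu(V)\le(\kappa+2)t/k+O(1)$. We divide $(\mu,Q)$ by $\|Q\|$ and take $t$ large depending on $k$.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:act}}\label{s:proof}

Let $\Xi_T$ be either the pair $(\mu_T,Q_T)\in\mc X$ or the triple $(\mu_T,Q_T,\|Q_T\|)\in\mc X\times[0,+\infty]$. For a point $w$ of the corresponding space put
\[
\overline s(w):=\inf_{U}\varlimsup_{T\to\infty}\frac1T\log\bb P_x(\Xi_T\in U),\qquad
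\underline s(w):=\inf_{U}\varliminf_{T\to\infty}\frac1T\log\bb P_x(\Xi_T\in U),
\]
where $U$ runs over the open neighbourhoods of $w$. Both functions are upper semicontinuous. Both spaces are compact, so if $\overline s\le-J\le\underline s$ for some function $J$, then the LDP holds with good rate function $J$ \cite[Thm.~4.1.11]{DZ}.

We prove these inequalities for the pair with $J=\mc I$, which is clearly convex. When $\lambda_\infty=+\infty$ we prove them for the triple with $J=\mc J$, extended by $+\infty$ to $\{\mu(V)<1\}$. Theorem~\ref{t:act} then follows from the restriction principle \cite[Lemma~4.1.5(b)]{DZ}: a LDP passes to any measurable subset that carries the laws and contains the points of finite rate.

\subsection{Upper bound}
Fix $(\mu,Q)\in\mc X$. If some coordinate of $Q$ is infinite, \eqref{poi} with $b=1$ and $\delta\to\infty$ gives $\overline s(\mu,Q)=-\infty$. Assume then that all coordinates are finite.

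Take $\lambda=0$ or $0<\lambda<\lambda_\infty$, take $F$ with finite support and $\epsilon>0$, and apply Proposition~\ref{p:exp} with $\theta=0$. Note that $\mu_T(V_n^c)=1-\mu_T(V_n)$. The map $(\mu',Q')\mapsto\Sigma_F(\mu',Q')+\lambda(1-\mu'(V_n))$ is continuous at $(\mu,Q)$, so Chebyshev's inequality yields
\[
-\overline s(\mu,Q)\ge\Sigma_F(\mu,Q)+\lambda(1-\mu(V_n))-\epsilon\ge\Sigma_F(\mu,Q)+\lambda(1-\mu(V))-\epsilon .
\]
Optimizing and using \eqref{dual},
\begin{equation}\label{ub}
-\overline s(\mu,Q)\ge\Sigma(\mu,Q)+\lambda_\infty(1-\mu(V)).
\end{equation}

It remains to show that $\overline s(\mu,Q)=-\infty$ when $\Sigma(\mu,Q)<+\infty$ and $Q^+\ne Q^-$. By Proposition~\ref{p:struct} there is then $y$ with $Q^-(y)>Q^+(y)$. Choose $\delta>0$ and a finite set $B^-$ of edges entering $y$ with $Q(B^-)>Q^+(y)+2\delta$. Let $B^+$ be any finite set of edges leaving $y$, and let $B$ consist of the other edges leaving $y$. The set
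\[
U:=\{(\mu',Q'):Q'(B^-)>Q'(B^+)+2\delta\}
\]
is an open neighbourhood of $(\mu,Q)$. Since $Q_T^+(y)\ge Q_T^-(y)-1/T$, for $T\ge1/\delta$ the event $\{(\mu_T,Q_T)\in U\}$ implies $Q_T(B)\ge\delta$. By \eqref{poi},
\[
\overline s(\mu,Q)\le-b\delta+(e^b-1)r(B).
\]
Enlarging $B^+$ makes $r(B)$ arbitrarily small, and we then let $b\to\infty$. This proves $\overline s\le-\mc I$.

Now let $\lambda_\infty=+\infty$ and consider a triple $(\mu,Q,a)$. The set $\{a<\|Q\|\}$ is open and is never visited, so $\overline s=-\infty$ on it. Moreover $\overline s(\mu,Q,a)\le\overline s(\mu,Q)\le-\mc I(\mu,Q)$. We may therefore assume that $a\ge\|Q\|$, $\mu(V)=1$, $I(\mu,Q)<+\infty$ and $\theta_\infty>0$.

Apply Proposition~\ref{p:exp} with $\lambda=0$ and $0<\theta<\theta_\infty$. Since $Q_T(E_n^c)=\|Q_T\|-Q_T(E_n)$, the argument leading to \eqref{ub} gives
\[
-\overline s(\mu,Q,a)\ge\Sigma_F(\mu,Q)+\theta\,(a-Q(E_n))-\epsilon .
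\]
The right hand side is $+\infty$ if $a=+\infty$. Otherwise it is at least $\Sigma_F(\mu,Q)+\theta(a-\|Q\|)-\epsilon$. Optimizing, $\overline s\le-\mc J$.

\subsection{Lower bound}
For pairs in $\mc S$ we use the standard tilting argument, as in \cite[Sec.~5.2]{BFG}.

\begin{lemma}\label{l:fin}
Let $(\mu,Q)\in\mc S$ with $\mu(V)=1$. There is a finite $C\subset V$ such that, for every $\delta>0$ and with $L^1$ norms,
\[
\varliminf_{T\to\infty}\frac1T\log\bb P_x\big(\|\mu_T-\mu\|+\|Q_T-Q\|<\delta,\ X_T\in C\big)\ge-\Sigma(\mu,Q).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a closed path of length $k\ge1$ through $x$ and all points of the support of $\mu$, and let $C$ be its set of vertices. For small $\eta>0$ set
\[
(\mu',Q'):=(1-\eta)(\mu,Q)+\frac\eta k(\mu[\gamma],Q[\gamma])\in\mc S .
\]
The rates $\tilde r(y,z):=Q'(y,z)/\mu'(y)$ define an irreducible chain on $C$ with invariant law $\mu'$. Under its law $\tilde{\bb P}_x$, the ergodic theorem gives $(\mu_T,Q_T)\to(\mu',Q')$ a.s. Hence, on the time interval $[0,T]$,
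\[
\frac1T\log\frac{d\tilde{\bb P}_x}{d\bb P_x}=\Big\langle Q_T,\log\frac{\tilde r}r\Big\rangle-\langle\mu_T,\tilde r-r\rangle\longrightarrow\Sigma(\mu',Q')\qquad\tilde{\bb P}_x\text{-a.s.}
\]
For small $\eta$ the event in the statement has $\tilde{\bb P}_x$-probability tending to $1$. Changing measure, the lower limit is at least $-\Sigma(\mu',Q')$. Let $\eta\downarrow0$ and use convexity.
\end{proof}

In particular, for such pairs both $\underline s(\mu,Q)$ and $\underline s(\mu,Q,\|Q\|)$ are at least $-\Sigma(\mu,Q)$.

Fix $(\mu,Q)\in\mc X$ with $\mc I(\mu,Q)<+\infty$. Put $m:=\mu(V)$ and take $(\mu^n,Q^n)$ from Proposition~\ref{p:struct}. If $m=1$, the upper semicontinuity of $\underline s$ gives $\underline s(\mu,Q)\ge-I(\mu,Q)$ at once.

If $m<1$, then $\lambda_\infty<+\infty$. Suppose first that the chain is recurrent. With the sequence of Lemma~\ref{l:esc}(i), the pairs
\[
(\mu^n,Q^n)+(1-m)(\hat\mu^n,\hat Q^n)\in\mc S
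\]
have mass $1$ and converge to $(\mu,Q)$. The upper limit of their cost is at most $\mc I(\mu,Q)$, and we conclude in the same way.

Suppose next that the chain is transient, so that $\lambda_\infty=0$. The total time spent at a given vertex and the total number of jumps along a given edge are then a.s.\ finite. If $m=0$, then $Q=0$ and $(\mu_T,Q_T)\to(0,0)$ a.s., so $\underline s(0,0)=0$. If $m>0$, apply Lemma~\ref{l:fin} to $(\mu^n,Q^n)/m$ on the time interval $[0,mT]$. At time $mT$ the chain is in the finite set $C$. By the Markov property and transience, the contribution of $(mT,T]$ to each coordinate of $(\mu_T,Q_T)$ tends to $0$ in conditional probability, uniformly over $C$. Hence
\[
\underline s(\mu^n,Q^n)\ge-m\,\Sigma(\mu^n/m,Q^n/m)=-\Sigma(\mu^n,Q^n),
\]
and we let $n\to\infty$. This proves Theorem~\ref{t:main}.

Finally, let $\lambda_\infty=+\infty$ and $\mc J(\mu,Q,a)<+\infty$, so that $m=1$. If $a=\|Q\|$, finite or not, the triples $(\mu^n,Q^n,\|Q^n\|)$ converge to $(\mu,Q,a)$ and we are done.

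If $a>\|Q\|$, then $\theta_\infty<+\infty$, and $\theta_\infty=0$ in case $a=+\infty$. Put $j_n:=\min\{a-\|Q\|,n\}$. By Lemma~\ref{l:esc}(ii) we can choose $k=k(n)$ such that
\[
j_n\big[\hat\mu^k(V)+\hat Q^k(E_n)\big]\le\frac1n,\qquad j_n\Sigma(\hat\mu^k,\hat Q^k)\le j_n\theta_\infty+\frac1n .
\]
Divide $(\mu^n,Q^n)+j_n(\hat\mu^k,\hat Q^k)$ by the mass of its first component, which tends to $1$. The resulting pairs lie in $\mc S$ and converge to $(\mu,Q)$. The norms of their flows converge to $a$, and the upper limit of their cost is at most $\mc J(\mu,Q,a)$. Thus $\underline s\ge-\mc J$, and Theorem~\ref{t:act} is proved.\qed

\section{Proof of Theorem \ref{t:iff} and Proposition \ref{p:cond}}\label{s:iff}

\subsection{Sufficiency}
If $\lambda_\infty=+\infty$, then $\mc I=+\infty$ on $\{\mu(V)<1\}$, and (i) follows from Theorem~\ref{t:main} by restriction.

If also $\theta_\infty>0$, the LDP of Theorem~\ref{t:act} restricts to the metrizable space $\{\|Q\|\le a<+\infty\}$. Along a convergent sequence of this space the flows are bounded in norm. Hence $(\mu,Q,a)\mapsto(\mu,Q)$ is continuous for the bounded weak* topology. The contraction principle \cite[Thm.~4.2.1]{DZ} gives (ii), with good rate function $\inf_a\mc J=I$.

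If $\theta_\infty=+\infty$, we restrict instead to $\{\|Q\|=a<+\infty\}$. There the same map is continuous for the strong topology by Scheff\'e's lemma, which gives (iii).

\subsection{Necessity}
We construct a closed set that violates the upper bound, in the spirit of \cite{BJV}. Suppose that a LDP with rate function $I'$ holds in one of the three spaces. Each topology is at least as fine as the one induced by $\mc X$. The lower bound for $I'$ and the inequality $\overline s\le-\mc I$ therefore give $I'\ge I$. In particular, $I'(\mu,Q)=+\infty$ whenever $Q^+\ne Q^-$.

We must exclude three cases, to each of which we attach functions $G_k(\mu,Q)$, $k\ge1$:
\begin{itemize}
\item[(a)] $\lambda_\infty<+\infty$, any of the three spaces, and $G_k:=2(1-\mu(V_k))$;
\item[(b)] $\lambda_\infty=+\infty$, $\theta_\infty=0$, the bounded weak* topology, and $G_k:=\|Q\|/k$;
\item[(c)] $\lambda_\infty=+\infty$, $\theta_\infty<+\infty$, the strong topology, and $G_k:=Q(E_k^c)$.
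\end{itemize}
Write $G_k(T):=G_k(\mu_T,Q_T)$. In each case there is $c<+\infty$, independent of $k$, such that
\[
\varliminf_{T\to\infty}\frac1T\log\bb P_x\big(G_k(T)>3/2\big)\ge-c .
\]
Indeed, in case (a) we use Theorem~\ref{t:main} at the point $(0,0)$, and $c=\lambda_\infty$. In case (b) we use Theorem~\ref{t:act} at $(\delta_x,0,+\infty)$, and $c=r(x)$. In case (c) we use it at $(\delta_x,0,2)$, and $c=r(x)+2\theta_\infty$.

The function $T\mapsto TG_k(T)$ is non-decreasing, so $G_k(T)>3/2$ implies $G_k(T+1)\ge1$ when $T\ge2$. Let $\rho:=\bb P_x(X_1\ne x)>0$. Distinguishing whether or not $X_T=x$, we get
\[
\max_{T'\in\{T,T+1\}}\bb P_x\big(G_k(T')\ge1,\ X_{T'}\ne x\big)\ge\frac\rho2\,\bb P_x\big(G_k(T)>3/2\big).
\]
So there are $T_k\ge k$ with $\bb P_x(G_k(T_k)\ge1,\ X_{T_k}\ne x)>e^{-(c+1)T_k}$.

The flow $Q_{T_k}$ takes countably many values, and its fluxes do not balance when $X_{T_k}\ne x$. Hence there is a finite set $\mc Q_k\subset L^1_+(E)$ of flows with $Q^+\ne Q^-$ such that
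\[
\mc C_k:=\{(\mu,Q):\mu\in\mc P(V),\ Q\in\mc Q_k,\ G_k(\mu,Q)\ge1\}
\]
satisfies $\bb P_x((\mu_{T_k},Q_{T_k})\in\mc C_k)>e^{-(c+1)T_k}$.

We claim that $\mc C:=\bigcup_k\mc C_k$ is closed. In cases (a) and (c) each $\mc C_k$ is closed. The open sets $\{G_m<1\}$, $m\ge1$, cover the space, and the $m$-th one does not meet $\mc C_k$ for $k\ge m$. The union is therefore locally finite, hence closed. In case (b), $\mc C=\mc P(V)\times\mc Q$, where $\mc Q$ has finitely many elements in each ball and is thus closed in the bounded weak* topology.

Now $I'=+\infty$ on $\mc C$, whereas $\varlimsup_T\frac1T\log\bb P_x((\mu_T,Q_T)\in\mc C)\ge-c-1$. This contradiction proves Theorem~\ref{t:iff}.\qed

\subsection{Proof of Proposition \ref{p:cond}}
\emph{Proof of (i).} Assume $C(0)$ and normalize $u_n\ge1$. Put $w:=\varliminf_nu_n$ and $v_n:=-Lu_n/u_n$. By Fatou's lemma,
\[
\sum_zr(y,z)w(z)\le\varliminf_n\,[r(y)-v_n(y)]u_n(y)<+\infty .
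\]
The process $u_n(X_t)\exp\int_0^tv_n(X_s)ds$ is a supermartingale, as it equals $u_n(X_0)\bb M^F_t$ with $F(y,z)=\log[u_n(z)/u_n(y)]$. Let $K$ be a non-empty finite set outside which $v>0$. Stop at $t\wedge H_K$, and let first $n$ and then $t$ tend to infinity. We obtain
\begin{equation}\label{hit}
\bb E_z\exp\int_0^{H_K}v(X_s)\,ds\le w(z).
\end{equation}
Thus, for $\lambda>0$, every non-empty finite $K\supset\{v\le\lambda\}$ is $(\lambda,0)$-admissible, and $\lambda_\infty=+\infty$.

Conversely, let $\lambda_\infty=+\infty$. For each $k\ge1$ apply Lemma~\ref{l:lyap} with $\epsilon=1$ to a $(2^k,0)$-admissible set containing $V_k$. We get a finite $W_k\supset V_k$ and a function $f_k\ge1$, equal to $1$ on $V_k$, with $Lf_k/f_k\le1-2^k\id_{W_k^c}$. Set $u:=\prod_kf_k^{2^{-k}}$; at each point only finitely many factors differ from $1$. By the inequality between geometric and arithmetic means, $u(z)/u(y)\le\sum_k2^{-k}f_k(z)/f_k(y)$. Hence $Lu$ is finite and
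\[
v(y):=-\frac{Lu(y)}{u(y)}\ge\#\{k:y\notin W_k\}-1 .
\]
So $C(0)$ holds with $u_n\equiv u$.

\smallskip
\emph{Proof of (ii).} The function $v$ just built satisfies $v\le r$, so (a) implies (b).

Assume (b). Let $K$ be $(0,\theta)$-admissible with $\theta>0$, and put $u(y):=\bb E_ye^{\theta N_K}$. Conditioning on the first jump gives $-Lu/u=(1-e^{-\theta})r$ outside $K$. So $C(1-e^{-\theta})$ holds with $u_n\equiv u$.

Assume (c), with $\sigma\le1$ without loss of generality. By (i), $\lambda_\infty=+\infty$ and the chain is recurrent. Outside a non-empty finite $K\supset\{v\le C\}$ we have $2v\ge v+C\ge\sigma r$. Given the jump chain, $\int_0^{H_K}r(X_s)ds$ is a sum of $N_K$ independent exponential variables of mean one. Hence \eqref{hit} gives $\bb E_z(1-\sigma/2)^{-N_K}\le w(z)$, and $\theta_\infty>0$.

\smallskip
\emph{Proof of (iii).} A non-explosive chain with an invariant probability is recurrent \cite[Thm.~3.5.3]{N}, so Lemma~\ref{l:esc} applies. Let $(\mu,Q)\in\mc S$ with $\mu(V)=1$, and let $f:=\sqrt{\mu/\pi}$. The flow $Q$ lives on edges whose endpoints both satisfy $f>0$. On such edges we use \eqref{Phi} with $s=\log[f(z)/f(y)]$. The terms linear in $Q$ add up to zero, because $Q^+=Q^-$. On the other edges $\Phi$ equals $\mu(y)r(y,z)$. Therefore
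\[
\Sigma(\mu,Q)\ge\sum_{(y,z)\in E}\pi(y)r(y,z)f(y)[f(y)-f(z)]=D_\pi(f)\ge\frac{\Ent(\mu|\pi)}{c_{\rm LS}},
\]
where the equality uses the invariance of $\pi$. Probabilities of bounded entropy form a tight family. So the sequence of Lemma~\ref{l:esc}(i) cannot exist, and $\lambda_\infty=+\infty$.

Suppose also that $\langle\pi,e^{\sigma r}\rangle<+\infty$. We have
\[
\sigma\langle\mu,r\rangle\le\Ent(\mu|\pi)+\log\langle\pi,e^{\sigma r}\rangle,\qquad\|Q\|\le\Sigma(\mu,Q)+(e-1)\langle\mu,r\rangle .
\]
By homogeneity, $\|Q\|\le c_1\Sigma(\mu,Q)+c_2\mu(V)$ on all of $\mc S$, for some constants $c_1,c_2$. If $\theta_\infty<+\infty$, the sequence of Lemma~\ref{l:esc}(ii) then gives $1\le c_1\theta_\infty$.\qed

\section{Birth and death processes}\label{s:BD}

We revisit the examples of \cite[Sec.~9]{BFG}. Let $V=\bb Z_+$, $r(k,k+1)=b_k>0$ and $r(k+1,k)=d_{k+1}>0$. To compute the two exponents it suffices to consider $K=\{0,\dots,k\}$ with $k$ large.

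\smallskip
\emph{Constant rates.} Let $b_k=\beta<\delta=d_k$. The time needed to go from $k+1$ to $k$ has a finite exponential moment of order $\lambda$ exactly when $\lambda\le(\sqrt\delta-\sqrt\beta)^2$. No LDP holds in the spaces of Theorem~\ref{t:iff}, but Theorem~\ref{t:main} applies, with
\[
\mc I(\mu,Q)=I(\mu,Q)+(\sqrt\delta-\sqrt\beta)^2\,(1-\mu(V)).
\]

\emph{Diverging rates.} Suppose that $b_k/(b_k+d_k)\to p\in[0,1/2]$. For a simple random walk that steps up with probability $p'<1/2$, the number of steps needed to descend by one has a finite exponential moment of order $\theta$ exactly when $4p'(1-p')e^{2\theta}\le1$. A monotone coupling with such walks gives
\[
\theta_\infty=-\tfrac12\log\big(4p(1-p)\big).
\]
If $d_k\to\infty$ and $p<1/2$, the LDP thus holds in the bounded weak* topology. It holds in the strong topology if and only if $p=0$. The rates $b_k=(k+1)/2$, $d_k=k$ were used in \cite{BFG} to show that the strong LDP can fail. Theorem~\ref{t:act} quantifies the failure: each jump lost at infinity costs $\frac12\log\frac98$.

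\smallskip
\emph{Non-summable flows.} Let $b_k=d_k=(k+1)^3$. With $u(k)=\sqrt{k+1}$ we have $-Lu(k)/u(k)\sim k/4$. Hence $\lambda_\infty=+\infty$, while $\theta_\infty=0$. The invariant probability is $\pi(k)\propto(k+1)^{-3}$, and the stationary flow $Q(y,z)=\pi(y)r(y,z)$ is constant on $E$. So $I$ vanishes at a pair whose flow lies in $[0,+\infty)^E\setminus L^1_+(E)$.

\appendix

\section{A chain with no LDP for the total number of jumps}\label{s:app}

We show that Theorem~\ref{t:act} has no analogue for general chains, even positive recurrent ones with bounded rates. Lacunary constructions of this type appear in \cite{BD}.

Let $L_1:=2$ and $L_{k+1}:=3^{L_k^2}$. The state space consists of a point $o$ and of the loops $\{(k,i):1\le i\le2L_k\}$, $k\ge1$. Set $r(o,(k,1)):=cL_k^{-2}$, with $c$ chosen so that $r(o)=12$. From $(k,i)$ the only jump is to $(k,i+1)$, where $(k,2L_k+1):=o$. Its rate is $1$ if $i\le L_k$ and $12$ otherwise. The mean return time to $o$ is finite, since $\sum_kL_k^{-1}<+\infty$.

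Take first $T=L_k/2$. With probability $cL_k^{-2}/12$ the first jump leads to the $k$-th loop. The next $L_k$ holding times then have mean one, so $\|Q_T\|\le5/4$ with conditional probability tending to $1$. Hence
\begin{equation}\label{ce1}
\varlimsup_{T\to\infty}\frac1T\log\bb P_o\big(\|Q_T\|\le5/4\big)=0 .
\end{equation}

Take next $T=L_k^2$ and $n:=\lceil3T/2\rceil$. If $\|Q_T\|<3/2$, the first $n$ holding times add up to more than $T$. The probability that one of the first $n$ states lies in a loop of index larger than $k$ is $O(T9^{-T})$. Otherwise, at most $n/2+\sqrt T$ of these states have exit rate $1$, and the others have exit rate $12$. Given the jump chain, the sum of the holding times is then dominated by a sum of $\lceil n/2+\sqrt T\rceil$ exponential variables of mean $1$ and $n$ of mean $1/12$, all independent. This sum has mean $(7/8+o(1))T$, so Chernoff's bound gives
\begin{equation}\label{ce2}
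\varliminf_{T\to\infty}\frac1T\log\bb P_o\big(\|Q_T\|<3/2\big)<0 .
\end{equation}

If $\|Q_T\|$ satisfied a LDP with rate function $J$, then \eqref{ce1} would give $\inf_{[0,5/4]}J=0$, while \eqref{ce2} would give $\inf_{[0,3/2)}J>0$. This is impossible.

A variant shows that Theorem~\ref{t:main} needs irreducibility. Let every loop end, instead of at $o$, in a closed class $C$ of two new states. Along $T=L_k/2$ the event $\{\mu_T(C\cup\{o\})\le1/4\}$ has polynomially small probability. Along $T=L_k^2$ the event $\{\mu_T(C\cup\{o\})<1/2\}$ is exponentially unlikely: it requires either entering a loop of index larger than $k$, or spending time $T/2$ on at most $2\sqrt T$ holding times of mean at most one. As before, $\mu_T$ satisfies no LDP on $\mc P_\le(V)$.

\end{document}
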